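# Sharp asymptotics for the critical density of activated random walk in dimensions one and two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffman, Richey and Rolla proved that the critical density $\zeta_c$ of activated random walk on $\mathbb Z$ is less than $1$ for every sleep rate $\lambda$. We prove that $\frac17e^{-2\lambda}\le 1-\zeta_c\le 5e^{-2\lambda}$ for all $\lambda>0$. On $\mathbb Z^2$ we prove that $1-\zeta_c\sim\pi/(\lambda\log\lambda)$ as $\lambda\to\infty$ and that $\zeta_c\sim\pi^{-1}\lambda\log(1/\lambda)$ as $\lambda\to0$. The main tool is an exact formula for the probability that a fully occupied finite set stabilizes without losing a particle.

## 1. Introduction

In activated random walk on $\mathbb Z^d$, active particles perform independent simple symmetric random walks at rate $1$. An active particle that is alone falls asleep at rate $\lambda>0$, and it wakes when another particle arrives. There is a critical density $\zeta_c=\zeta_c(\mathbb Z^d,\lambda)\le1$: ergodic active initial configurations of smaller density fixate, and those of larger density stay active [RS, RSZ].

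**Previous results.** On $\mathbb Z$, Basu, Ganguly and Hoffman [BGH] proved $\zeta_c<1$ for small $\lambda$. Hoffman, Richey and Rolla [HRR] proved it for all $\lambda$, and their proof gives $1-\zeta_c\ge ce^{-200\lambda}$. On $\mathbb Z^2$, the inequality $\zeta_c<1$ is due to Forien and Gaudillière [FG] and Hu [Hu] for small $\lambda$, and to Asselah, Forien and Gaudillière [AFG] in general.

Asselah, Rolla and Schapira [ARS] showed that $\zeta_c(\mathbb Z,\lambda)\asymp\sqrt\lambda$ as $\lambda\to0$. Kaufman and Meisel [KM] found the first-order asymptotics at both extremes for $d\ge3$. Three regimes are left open in [KM], with the following best bounds.

| Regime | Quantity | Lower bound | Upper bound |
|---|---|---|---|
| $d=1$, $\lambda\to\infty$ | $1-\zeta_c$ | $e^{-C\lambda}$ [HRR] | $o(\lambda^{-m})$ for every $m$ [KM] |
| $d=2$, $\lambda\to\infty$ | $1-\zeta_c$ | $c/(\lambda\log^2\lambda)$ [AFG] | $C/(\lambda\log\lambda)$ [KM] |
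| $d=2$, $\lambda\to0$ | $\zeta_c$ | $c\lambda\log(1/\lambda)$ [KM] | $\lambda\log^C(1/\lambda)$ [AFG] |

In particular, it was not known whether $1-\zeta_c(\mathbb Z,\lambda)$ decays exponentially. We close all three gaps.

**Theorem 1.** *For every $\lambda>0$,*
$$\tfrac17\,e^{-2\lambda}\le 1-\zeta_c(\mathbb Z,\lambda)\le 5\,e^{-2\lambda}.$$

**Theorem 2.** *On $\mathbb Z^2$,*
$$1-\zeta_c\sim\frac{\pi}{\lambda\log\lambda}\quad(\lambda\to\infty),\qquad\qquad \zeta_c\sim\frac{\lambda\log(1/\lambda)}{\pi}\quad(\lambda\to0).$$

Both inequalities in Theorem 1 are new. We do not show that $e^{2\lambda}(1-\zeta_c)$ converges. In Theorem 2, the new content is the two upper bounds on $\zeta_c$. The matching lower bounds follow from the method of [KM] by tracking constants, and we include their proofs.

Section 3 proves the exact formula and derives one inequality from which all our upper bounds on $\zeta_c$ follow. Sections 4 and 5 prove Theorem 1, and Section 6 proves Theorem 2.

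## 2. Preliminaries

Put $p=\lambda/(1+\lambda)$, $q=1-p$ and $V_n=[-n,n]^d\cap\mathbb Z^d$. Let $P$ be the transition matrix of simple random walk.

We use the site-wise representation [R, §2]. Each site has a stack of i.i.d. instructions. An instruction is *sleep* with probability $p$, and otherwise it is a jump to a uniformly chosen neighbour. *Toppling* a site executes its next instruction, and is *legal* if the site has an active particle. A sleep instruction has no effect when two or more particles are present. To *stabilize* a finite set $V$ is to topple legally in $V$ until no active particle remains there, discarding particles that leave $V$. If topplings are chosen without looking at unused instructions, those instructions remain i.i.d.

We use four known facts.

* **(F1)** The final configuration and the number $m_V(x)$ of topplings at $x$ do not depend on the order of topplings. Nor do they depend on whether some active particles are present initially or added along the way. The function $m_V$ is nondecreasing in $V$. A stabilizing sequence that may also topple sleeping particles topples each $x$ at least $m_V(x)$ times [R, §2].
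* **(F2)** For an i.i.d. initial configuration, the probability of staying active equals $\mathbb P(\sup_Vm_V(0)=\infty)$, which is $0$ or $1$ [RS].
* **(F3)** For an i.i.d. active initial configuration of density less than $\zeta_c$, the expected number of particles discarded when stabilizing $V_n$ is $o(|V_n|)$ [RT].
* **(F4)** $\zeta_c$ is nondecreasing in $\lambda$ [RS].

Let $\mathbf 1_V$ be the configuration with one active particle at each site of $V$. Throughout, $A$ is the set of occupied sites after stabilizing $\mathbf 1_V$, and $H=V\setminus A$ is the set of *holes*.

**Lemma 3.** *With $V=V_n$, we have $1-\zeta_c\ge\limsup_n\mathbb E|H|/|V_n|$.*

*Proof.* We follow [F]. Let $\eta$ be i.i.d. Bernoulli with density $\zeta<\zeta_c$. Starting from $\mathbf 1_V$, force the particles at sites where $\eta=0$ to walk out of $V$, and then stabilize the remaining configuration $\eta$. By (F1), this discards at least as many particles as legal stabilization does. Hence $\mathbb E|A|\ge\zeta|V|-o(|V|)$ by (F3). ∎

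## 3. An exact formula and the basic inequality

Fix a finite $V\subset\mathbb Z^d$. Subscripts on matrices denote principal submatrices. Let $\Delta=I-P$, and let $G=(\Delta_V)^{-1}$ be the Green function of $V$. For $B,S\subseteq V$ define
$$w(B)=\frac{\lambda^{-|B|}}{\det G_B}=\lambda^{-|B|}\frac{\det\Delta_V}{\det\Delta_{V\setminus B}},\qquad Z(S)=\sum_{B\subseteq S}w(B).\tag{1}$$
The second expression for $w$ is Jacobi's identity, and $w(\emptyset)=1$.

For $x\in V\setminus B$, let $e_B(x)$ be the probability that a walk from $x$ hits $B\cup V^c$ before returning to $x$. Since $(\Delta_{V\setminus B})^{-1}(x,x)=1/e_B(x)$, Cramer's rule gives
$$w(B\cup\{x\})=w(B)\,e_B(x)/\lambda.\tag{2}$$

**Proposition 4.** *Start with one particle at each site of $V$, asleep on $S$ and active elsewhere. The probability that no particle leaves $V$ during stabilization is $Z(S)/Z(V)$.*

*Proof.* If $S\ne V$, topple some $x\in V\setminus S$. With probability $p$, the sleeping set becomes $S\cup\{x\}$. Otherwise the particle jumps, and we move it until it returns to $x$ or leaves $V$. It cannot fall asleep on the way, because every other site of $V$ is occupied. If it returns, the sites it visited are removed from $S$. If it leaves, we enter a cemetery state, on which we set $Z=0$.

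By (2), the expected value of $Z$ after this step is
$$p\sum_{B\subseteq S}w(B)\Big(1+\frac{e_B(x)}\lambda\Big)+q\sum_{B\subseteq S}w(B)\big(1-e_B(x)\big)=Z(S).$$
Repeating the step makes $Z$ a bounded martingale. The chain is a.s. absorbed at $V$ or at the cemetery, so optional stopping gives the result. ∎

Let $\xi$ be a finite multiset of sites, and let $S,B\subseteq V$ be disjoint. Release simple random walkers from the points of $\xi$, one after another. Each stops when it is outside $V$ or at a site of $S$ not yet filled, possibly at time $0$. In the second case it *fills* that site. Put
$$\Phi(\xi;S,B)=\mathbb P(\text{all of $S$ is filled and no walker visits }B).$$
If the walkers are driven by stacks of jumps, the set of visited sites does not depend on the order of release [DF]. Hence neither does $\Phi$.

**Proposition 5.** *For every deterministic $\xi$,*
$$\mathbb E\sum_{B\subseteq A}w(B)\,\Phi(\xi;H,B)\le1.\tag{3}$$

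*Proof.* As in the exact sampling argument of Levine and Liang [LeL], we stabilize $\mathbf 1_V+\xi$ in two ways.

First, walk the extra particles out of $V$. This is legal and leaves $\mathbf 1_V$. By Proposition 4, the final configuration is fully occupied with probability $1/Z(V)$.

Second, stabilize $\mathbf 1_V$, and then add the particles of $\xi$ one at a time, moving them as walkers that fill $H$. Let $W$ be the set they visit. If all of $H$ is filled, there is now one particle per site, and the sleeping set is $A\setminus W$. By (F1) and Proposition 4,
$$\frac1{Z(V)}\ge\mathbb E\Big[\mathbf 1\{H\text{ is filled}\}\frac{Z(A\setminus W)}{Z(V)}\Big].$$
Expanding $Z(A\setminus W)$ gives (3). ∎

Taking $\xi=V\setminus S$ in (3) yields
$$\mathbb P(A=S)\le1/Z(S)\le1/w(S).\tag{4}$$
Summing such a bound over final sets $S$ is the strategy of [FG, AFG]. The freedom to choose $\xi$ in (3) lets us avoid much of the entropy of that sum.

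## 4. Dimension one: the lower bound on $1-\zeta_c$

Let $V=\{1,\dots,n\}$ with $n$ odd, and put
$$\kappa=-\log(1-e^{-2\lambda})\ge e^{-2\lambda},\qquad \nu(j)=\frac{e^{-\kappa j}}{2\lambda j}\quad(j\ge1).$$
The choice of $\kappa$ makes $\nu$ a probability distribution. We will show that
$$1-\zeta_c\ge\kappa/7\qquad\text{whenever }\kappa\le1.\tag{5}$$
If $\kappa>1$, then (F4) and the case $\kappa=1$ give $1-\zeta_c\ge1/7$. So (5) implies the lower bound in Theorem 1. Assume from now on that $\kappa\le1$.

**Renewal structure.** An interval $J$ of $j-1$ sites has $\det\Delta_J=j2^{-(j-1)}$. If $j_0,\dots,j_{|B|}$ are the successive gaps of $B\cup\{0,n+1\}$, then (1) gives
$$w(B)=\frac{n+1}{(2\lambda)^{|B|}\prod_ij_i}=2\lambda(n+1)e^{\kappa(n+1)}\prod_i\nu(j_i).$$
Let $U(x)$ be the probability that a renewal process with step law $\nu$, started at $0$, visits $x$. By the renewal theorem, $U(x)\to1/m$, where $m=\sum_jj\nu(j)$. Hence
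$$Z(V)=2\lambda(n+1)e^{\kappa(n+1)}U(n+1)=e^{\kappa n+o(n)}.$$

Let $\mu(B)=w(B)/Z(V)$, a probability measure on subsets of $V$. By (2), the ratio $w(B\cup\{x\})/w(B)$ is nondecreasing in $B$ and at most $1/\lambda$. Thus $\mu$ satisfies the FKG inequality [FKG], and $\mu(x\notin B)\ge p$ for every $x$.

For an interval $J=\{a+1,\dots,a+\ell\}\subseteq V$,
$$\mu(B\cap J=\emptyset)=\sum_{x=0}^{a}\ \sum_{y=a+\ell+1}^{n+1}\frac{U(x)\,\nu(y-x)\,U(n+1-y)}{U(n+1)}.$$
Fix $\ell$ and let the distance from $J$ to $V^c$ tend to infinity. By Fatou's lemma, the lower limit of this expression is at least $\theta_\ell=m^{-1}\sum_{j>\ell}(j-\ell)\nu(j)$. The distribution $j\nu(j)/m$ is the law of $\lceil\mathcal E/\kappa\rceil$, where $\mathcal E$ is a standard exponential variable. So if $\kappa\ell\le1$,
$$\theta_\ell=\mathbb E\Big(1-\frac{\ell}{\lceil\mathcal E/\kappa\rceil}\Big)_+\ge\int_1^\infty\Big(1-\frac1t\Big)e^{-t}\,dt=0.148\ldots>\frac17.\tag{6}$$

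**Counting holes by blocks.** Put $r=\lceil1/(4\kappa)\rceil$. Then $1/r\le4\kappa$. Also $\kappa(2r-1)\le1$, since $r=1$ when $\kappa\ge1/4$, and $\kappa(2r-1)<\frac12+\kappa$ always.

Partition $V$ into consecutive blocks $[a_i,a_i+r)$ and a set $F$ consisting of two end intervals. By (6), we can keep $|F|$ bounded as $n\to\infty$ while ensuring that each $J_i=(a_i-r,a_i+r)$ lies in $V$ and satisfies $\mu(B\cap J_i=\emptyset)\ge1/7$.

Fix $F'\subseteq F$ and integers $k_i\ge0$. Let $E$ be the event that $H\cap F=F'$ and that block $i$ contains exactly $k_i$ holes for every $i$. Let $\xi$ consist of $F'$ and $k_i$ copies of each $a_i$.

On $E$, release the walkers at $F'$ first, and then the others from left to right. A walker from $a_i$ has no unfilled hole to its left, and has one at distance less than $r$ to its right. By gambler's ruin, it fills a hole of block $i$ without leaving $J_i$ with probability at least $1/2$.

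Consequently, on $E$, every $B\subseteq V$ disjoint from $F\cup\bigcup_{i:k_i>0}J_i$ is a subset of $A$ with $\Phi(\xi;H,B)\ge2^{-\sum k_i}$. By FKG, the total weight of these sets $B$ is at least $Z(V)\,p^{|F|}\,7^{-\#\{i:k_i>0\}}$. So (3) gives
$$\mathbb P(E)\le e^{-\kappa n+o(n)}\prod_i2^{k_i}\,7^{\mathbf 1\{k_i>0\}},$$
uniformly in $F'$ and $(k_i)$. There are at most $n/r\le4\kappa n$ blocks. Summing over $F'$ and $(k_i)$,
$$\mathbb E\,400^{-|H|}\le e^{-\kappa n+o(n)}\Big(1+\frac7{199}\Big)^{4\kappa n}\le\exp\Big(-\frac{171}{199}\kappa n+o(n)\Big).$$
By Jensen's inequality,
$$\liminf_n\frac{\mathbb E|H|}n\ge\frac{171\,\kappa}{199\log400}=(0.1434\ldots)\kappa>\frac\kappa7.$$
Lemma 3 now gives (5). ∎

## 5. Dimension one: the upper bound on $1-\zeta_c$

**Proposition 6.** *Let $r\ge1$ be an integer with $h_r:=\sum_{j=1}^{r-1}1/j<2\lambda$. Then*
$$1-\zeta_c(\mathbb Z,\lambda)\le\varepsilon_r:=\frac1{r(2\lambda-h_r)}.$$

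To deduce the upper bound in Theorem 1, let $\gamma$ be Euler's constant and put $y=e^{2\lambda-\gamma-1}$. Since $e^{1+\gamma}<5$, it suffices to show $1-\zeta_c\le1/y$, and we may assume $y>1$. Take $r=\lceil y\rceil$. The bound $h_r\le\log r+\gamma-1/(2r)$ gives
$$r(2\lambda-h_r)\ge r\big(1-\log(r/y)\big)+\tfrac12\ge y.$$
The last step holds because $t(1-\log(t/y))$ has value $y$ and derivative $0$ at $t=y$, and has second derivative at least $-1$ for $t\ge y$.

The proof of Proposition 6 builds an upper bound for the odometer $m_V$, in the spirit of the stable odometers of [HJJ]. We read instructions backwards, as in [RS]. The front that appears in Step 2 is closely related to the hole process of [HRR].

*Proof of Proposition 6.* We may assume $\varepsilon_r<1$. Fix $\varepsilon_r<\varepsilon<1-\zeta<1$, and let $\eta$ be an i.i.d. Bernoulli configuration of density $\zeta$. We will show that, with probability bounded below uniformly in $n$, stabilizing $\eta$ in $[1,n]$ sends no particle to $0$.

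This suffices. By symmetry and independence, with probability bounded below, the same also holds for $[-n,-1]$ and $\eta(0)=0$. Then $m_{[-n,n]}(0)=0$, so the system fixates by (F2).

**Step 1: reversed stacks.** Extend the stack at each $x\ge1$ to all integer positions, with a left jump at position $0$ and independent instructions at negative positions. For $u\ge0$, let $L_x(u)$ and $R_x(u)$ count the left and right jumps in positions $1,\dots,u$. For $u<0$, let them be minus the corresponding counts in positions $u+1,\dots,0$. Thus
$$L_x(u)\ge0\ \Longrightarrow\ u\ge0\ \Longrightarrow\ R_x(u)\ge0.\tag{7}$$

Let $E_x$ be the number of sites of $[1,x]$ that are empty in $\eta$. Define $u_0(x)$ recursively as the largest $u$ with $L_x(u)=\ell_x$, where
$$\ell_1=0,\qquad\ell_{x+1}=R_x(u_0(x))+E_x.$$
The *reversed stack* at $x$ consists of the instructions at positions $u_0(x),u_0(x)-1,\dots$.

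The left jumps cut the two-sided stack into i.i.d. words, and the law of each word is invariant under reversal. The reversed stack starts just before the $(\ell_x+1)$st left jump. Moreover, $\ell_x$ depends only on $\eta$ and the stacks at $1,\dots,x-1$. Given these, the reversed stack at $x$ is therefore an ordinary i.i.d. stack. So the reversed stacks are independent of one another and of $\eta$.

**Step 2: an auxiliary process.** This process uses only the reversed stacks. Put one *resident* particle at each site of $[1,n]$, and start a *front* at $X=1$. A walking particle reads instructions at the site it occupies, passing over sleep instructions. If it jumps to $n+1$, it is returned at once to $n$.

In each step, read the next instruction at $X$.

* If it is a sleep instruction, increase $X$ by one.
* If it is a right jump, the resident of $X$ makes that jump and walks until it returns to $X$. The front does not move.
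* If it is a left jump, the resident makes that jump and walks until it returns to $X$ or reaches $X-r$. In the second case it is permanently *deposited* at $X-r$, and a new particle walks from $n$ until it reaches $X$ and becomes the resident. In either case, move the front to the leftmost site at which an instruction was read during this step.

The process fails if a particle reaches $0$, and succeeds when $X=n+1$. After every step, the last instruction read at each site to the left of the front is a sleep instruction.

Let $Y$ be the displacement of the front in one step, and let $\chi$ indicate a deposit. A left excursion reaches depth $j$ with probability $1/j$. So, while $X>r$, failure is impossible and the pairs $(Y,\chi)$ are i.i.d. with
$$\mathbb EY=p-\frac q2h_r=\frac q2(2\lambda-h_r)>0,\qquad\mathbb E\chi=\frac q{2r}<\varepsilon\,\mathbb EY.$$
Take an infinite i.i.d. sequence of such pairs, with front $X_t$ and number of deposits $N_t$ after $t$ steps. Then $\varepsilon X_t-N_t$ is a random walk with positive drift. For a sufficiently large fixed $t_0$, with positive probability the first $t_0$ steps are sleep steps and
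$$\varepsilon(X_t-r)\ge N_t+1\qquad\text{for all }t\ge t_0.$$
Along such a sequence the process succeeds, and its $k$th deposit is at a site $\ge k/\varepsilon$.

Let $C_x$ be the final number of deposits in $[1,x]$. We have shown that, with probability bounded below uniformly in $n$, the process succeeds and $C_x\le\varepsilon x$ for all $x$. Independently, $E_x\ge\varepsilon x$ for all $x$ with positive probability, because $1-\zeta>\varepsilon$. We work on the intersection of these events.

**Step 3: bounding the odometer.** Let $u(x)$ be the position, in the original two-sided stack, of the last instruction read at $x$. It is a sleep instruction. For $1\le x<n$, the net number of auxiliary jumps from $x+1$ to $x$ is $C_x$. No left jump was read at $1$. Writing $L_x=L_x(u(x))$ and $R_x=R_x(u(x))$, we get
$$L_1=0,\qquad L_{x+1}-R_x=E_x-C_x\ge0\qquad(1\le x<n).$$
By (7) and induction, $u(x)\ge0$ for all $x\in[1,n]$. Position $0$ is a jump, so in fact $u(x)\ge1$. With $R_0=L_{n+1}=0$, we have
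$$\eta(x)+R_{x-1}+L_{x+1}-L_x-R_x\le1\qquad(1\le x\le n).\tag{8}$$
Indeed, the left side equals $1-(C_x-C_{x-1})$ for $x<n$, and equals $\eta(n)-(E_{n-1}-C_{n-1})-R_n$ for $x=n$.

Suppose a legal toppling sequence for $\eta$ in $[1,n]$ is about to exceed $u$ for the first time, at a site $x$. By (8), $x$ has at most one particle. Its last executed instruction was a sleep instruction. The site was occupied at that time, and no particle has left since. So it then had exactly one particle, which fell asleep, and no particle has arrived since. This contradicts legality.

Thus $m_{[1,n]}\le u$. Since $L_1=0$, no particle is sent to $0$. ∎

## 6. Dimension two

### 6.1. Conventions and the weights

Let $V=V_n\subset\mathbb Z^2$ and $v=|V|$. Put
$$f=\frac\pi{\lambda\log\lambda}\ \text{ when }\lambda\to\infty,\qquad f=\frac{\lambda\log(1/\lambda)}\pi\ \text{ when }\lambda\to0.$$
We always choose $\lambda$ first and then take $n$ sufficiently large. The notation $o(\cdot)$ refers to the limit in $\lambda$, uniformly over such $n$. Boundary terms $O_\lambda(n)$ are then negligible. The constants $c,C$ are absolute.

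We use the following standard estimates for planar simple random walk [LaL]. Here $P_t=e^{-t\Delta}$ is the continuous-time kernel, and $\rho,T$ are large.

* **(W1)** The probability of no return within $t$ steps is asymptotic to $\pi/\log t$. Also, $g_s:=\sum_{m\ge0}(1+s)^{-m-1}P^m(0,0)\sim\pi^{-1}\log(1/s)$ as $s\to0$.
* **(W2)** A walk from $h$ reaches distance $\rho$ before returning with probability at most $C/\log\rho$. A walk started within distance $\rho/2$ of $h$ hits $h$ before reaching distance $\rho$ from it with probability at least $c/\log\rho$.
* **(W3)** $\sum_x|P_T(y,x)-P_T(z,x)|\le C|y-z|/\sqrt T$, and $P_T(y,x)\ge c/T$ if $|x-y|\le\sqrt T$.

**Lemma 7.** *Uniformly in $B\subseteq V$,*
$$w(B)\ge e^{-o(fv)}\times\begin{cases}\big((1+o(1))f\big)^{|B|}&(\lambda\to\infty),\\[2pt] \big((1+o(1))f\big)^{-|B|}&(\lambda\to0).\end{cases}$$

*Proof.* The diagonal entries of $(\Delta_V+s)^{-1}$ are at most $g_s$. Jacobi's identity and Hadamard's inequality give
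$$\det\Delta_{V\setminus B}\le\det(\Delta_{V\setminus B}+s)\le g_s^{|B|}\det(\Delta_V+s).$$
Moreover,
$$\log\frac{\det(\Delta_V+s)}{\det\Delta_V}=\int_0^s\operatorname{tr}(\Delta_V+t)^{-1}\,dt\le v\int_0^sg_t\,dt.$$
Take $s=f/\log^2f$. By (W1), the last expression is $o(fv)$ and $g_s\sim|\log\lambda|/\pi$. Now use (1). ∎

### 6.2. Lower bounds on $\zeta_c$, and a two-point estimate

This subsection uses the weak stabilization of Stauffer and Taggi [ST], as applied in [KM]. To *hold* a set $U$ is to topple legally for as long as possible, never toppling a site of $U$ that has exactly one particle. Two observations will be used repeatedly.

* **(T1)** After holding $U$, with probability at least $p^{|U|}$ the remaining active particles fall asleep at once. Stabilization then ends with the same set of empty sites.
* **(T2)** If $x$ is occupied at some stage, the conditional probability that it ends empty is at most $q$. To see this, hold $\{x\}$ and apply (T1).

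For large $\lambda$, put $t=\lfloor\lambda/\log^2\lambda\rfloor$.

**Lemma 8.** *Let $\lambda\to\infty$, and let $x\in U\subseteq V$ be at distance greater than $t$ from $V^c$. Let $E$ be an event, determined at some stage of stabilization, on which the only active particle is at $x$. Suppose that $\mathbb P(E,\ z\text{ is empty at that stage})\le\beta$ for all $z\notin U$ within distance $t$ of $x$. Then*
$$\mathbb P(E,\ \text{all of $U$ ends empty})\le(1+o(1))f\,\mathbb P(E)+qt\beta.$$

*Proof.* The next instruction at $x$ must be a jump, which has probability $q$. Follow the particle until it enters $U$, meets an empty site, or has made $t$ steps. Its path is an initial piece of an independent $t$-step random walk.

If it does not enter $U$, then that walk either does not return to $x$ or visits an empty site outside $U$. If it enters $U$, apply (T2) to the site it enters. By (W1), the total probability is at most
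$$q\Big[\frac{\pi+o(1)}{\log\lambda}\,\mathbb P(E)+t\beta+q\,\mathbb P(E)\Big].\qquad∎$$

**Lower bounds on $\zeta_c$.** Stabilize in $V$ an i.i.d. Poisson configuration of density $\zeta>\zeta_c$. By (F1) and (F2), each site at distance at least $\sqrt n$ from $V^c$ is toppled with probability tending to $1$ as $n\to\infty$, uniformly over such sites. Let $x$ be at distance at least $2\sqrt n$ from $V^c$, and hold $\{x\}$. Let $E$ be the event that $x$ is now occupied. Off $E$, the site $x$ is never toppled, so $\mathbb P(E)\to1$ as $n\to\infty$.

Suppose $\lambda$ is large. By (T1) and (T2), Lemma 8 applies with $U=\{x\}$ and $\beta=2q$. So $x$ ends empty with probability at most $(1+o(1))f$.

Suppose $\lambda$ is small. On $E$, follow the particle from $x$ until it reads a sleep instruction, leaves $V$, or returns to $x$. If it returns, hold $\{x\}$ again and repeat. If a sleep instruction is read at $x$ in one of these trials, $x$ ends occupied. As $n\to\infty$, the probability of this tends to
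$$p\sum_{m\ge0}q^mP^m(0,0)=\lambda g_\lambda=(1+o(1))f.$$

In both cases, the expected final number of particles is at most $\zeta v$. Summing over $x$, letting $n\to\infty$, and then letting $\zeta\downarrow\zeta_c$, we obtain
$$1-\zeta_c\le(1+o(1))f\quad(\lambda\to\infty),\qquad\zeta_c\ge(1-o(1))f\quad(\lambda\to0).\tag{9}$$

We now return to the stabilization of $\mathbf 1_V$.

**Lemma 9.** *For large $\lambda$ and distinct $x,y$ at distance greater than $t$ from $V^c$, we have $\mathbb P(x,y\in H)\le Cf^2$.*

*Proof.* Whenever both sites have active particles, the conditional probability that both end empty is at most $2q^2$. Indeed, after holding $\{x,y\}$, one of the two next instructions must be a jump, and (T2) then applies to the other site.

Starting from $\mathbf 1_V$, hold $\{x,y\}$, and call the resulting configuration $\sigma$. By (T1) and (T2), each site is empty in $\sigma$ with probability at most $q/p^2\le2q$. Let $F$ be the event that the next instruction at $y$ is a jump. It has probability $q$ and is independent of $\sigma$. Since the roles of $x$ and $y$ can be exchanged, it suffices to bound $\mathbb P(F,\ x,y\in H)$.

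On $F$, follow the particle from $y$ until it returns, meets another empty site, or has made $t$ steps. The case in which it returns contributes at most $2q^3$. Let $E\subseteq F$ be the event that it does not return. Then
$$\mathbb P(E)\le q\,(C/\log\lambda+2qt)\le Cf.$$
On $E$, hold $\{x\}$, and call the result $\sigma'$. For $z\notin\{x,y\}$, (T1) and (T2) give
$$\mathbb P(E,\ z\text{ is empty in }\sigma')\le p^{-1}\,\mathbb P(F,\ z\in H)\le p^{-1}q(2q+q)\le4q^2.$$
Lemma 8 with $U=\{x,y\}$ now bounds $\mathbb P(E,\ x,y\in H)$ by $Cf^2+4q^3t=O(f^2)$. ∎

### 6.3. Filling holes from a sparse set of sources

Let $a>0$ be small, and put
$$\Lambda=\log(1/a),\qquad T=\Lambda^{1/2}/a,\qquad\ell=\big\lceil\Lambda^{1/8}a^{-1/2}\big\rceil,\qquad\rho=(a\Lambda^3)^{-1/2}.$$
Let $K(x)=\int_0^TP_s(0,x)\,ds$, so that $\sum_xK(x)=T$. Let $\Gamma=V\cap\ell\mathbb Z^2$. Every site of $V$ is within distance $2\ell$ of $\Gamma$.

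For $\mathbf k\in\mathbb Z_{\ge0}^\Gamma$, put $|\mathbf k|=\sum_yk_y$. Let $\xi_{\mathbf k}$ be a random multiset of independent points, of which $k_y$ have law $P_T(y,\cdot)$ for each $y\in\Gamma$. By averaging, (3) holds for $\xi_{\mathbf k}$. Since $|\Gamma|\asymp av\Lambda^{-1/4}$,
$$\#\{\mathbf k:|\mathbf k|\le2av\}=\binom{\lfloor2av\rfloor+|\Gamma|}{|\Gamma|}\le\exp\big(av\Lambda^{-1/20}\big).\tag{10}$$

For disjoint $S,B\subseteq V$, define
$$\Psi(S,B)=\sum_{|\mathbf k|=|S|}\mathbb E\,\Phi(\xi_{\mathbf k};S,B).$$
Call $(S,B)$ *regular* if both of the following hold.

1. At most $av\Lambda^{-2}$ sites of $S$ are within distance $\rho$ of $B\cup V^c$.
2. $\displaystyle\sum_{h\in S}\ \sum_{z\in(S\cup B)\setminus\{h\}}K(z-h)\le av\Lambda^{3/4}$.

Regularity is preserved when $S$ or $B$ is replaced by a subset.

**Lemma 10.** *Let $a$ be sufficiently small and $n$ sufficiently large. If $(S,B)$ is regular and $|S|+|B|\le2av$, then*
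$$\Psi(S,B)\ge\exp\big(-av\Lambda^{-1/20}\big)\binom{|S|+|B|}{|B|}^{-1}.$$

*Proof.* We remove the points of $S$ one at a time, ending with $\Psi(\emptyset,B)=1$. For $y\in\Gamma$, let $\alpha_y(h)$ be the probability that a walker with initial law $P_T(y,\cdot)$ first meets $S\cup B\cup V^c$ at $h$. Keeping only the terms with $k_y\ge1$ and releasing such a walker first gives
$$\Psi(S,B)\ge\sum_{h\in S}\alpha_y(h)\,\Psi(S\setminus\{h\},B).\tag{11}$$

By (W3), $\alpha_y(h)\ge P_T(y,h)\ge c/T$ when $y$ is within distance $2\ell$ of $h$. So we can first remove all points counted in condition 1, losing a factor $c/T$ for each. From now on, assume that $S$ has no such points. Put $i=|S|\ge1$ and $j=|B|$.

Let $\varphi(x)$ be the probability that a walk from $x$ first meets $S\cup B\cup V^c$ in $S$. Then $\sum_h\alpha_y(h)=P_T\varphi(y)$, so by (11) some $h\in S$ satisfies
$$\Psi(S,B)\ge\omega\,\Psi(S\setminus\{h\},B),\qquad\text{where }\omega=\max_{y\in\Gamma}P_T\varphi(y).$$
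We give two lower bounds on $\omega$.

First, by (W2), $\varphi\ge c/\Lambda$ within distance $\rho/2$ of any point of $S$. With (W3), this gives
$$\omega\ge c\rho^2/(T\Lambda)\ge\Lambda^{-5}.\tag{12}$$

For the second bound, put $\psi=\Delta\varphi$ on $\mathbb Z^2$, so that $\varphi-P_T\varphi=K*\psi$. The function $\psi$ has total sum zero and satisfies $|\psi|\le1$. It is supported on $S\cup B$ and the outer boundary of $V$. Hence $\sum_{z\in S\cup B}\psi(z)=O(n)$. Also, $\psi\le0$ off $S$, and $\psi\le C/\Lambda$ on $S$ by (W2).

Sum $\varphi-P_T\varphi=K*\psi$ over $S\cup B$ and separate the diagonal terms. By condition 2,
$$i-\sum_{z\in S\cup B}P_T\varphi(z)\le K(0)\sum_{z\in S\cup B}\psi(z)+\frac C\Lambda\sum_{h\in S}\ \sum_{z\in(S\cup B)\setminus\{h\}}K(z-h)\le Cav\Lambda^{-1/4}.$$
So some $z\in S\cup B$ has $P_T\varphi(z)\ge(i-Cav\Lambda^{-1/4})/(i+j)$. By (W3), moving $z$ to a nearest point of $\Gamma$ changes $P_T\varphi$ by at most $C\ell/\sqrt T\le C\Lambda^{-1/8}$. Since $i+j\le2av$, it follows that
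$$\omega\ge\big(1-C\Lambda^{-1/16}\big)\frac i{i+j}\qquad\text{if }i\ge av\Lambda^{-1/16}.\tag{13}$$

Use (13) while it applies, and (12) afterwards. For the original set $S$, this gives
$$\Psi(S,B)\ge(c/T)^{av\Lambda^{-2}}\;\Lambda^{-5av\Lambda^{-1/16}}\;\big(1-C\Lambda^{-1/16}\big)^{2av}\;\prod_{i=1}^{|S|}\frac i{i+j},$$
which implies the lemma. ∎

### 6.4. The upper bound on $\zeta_c$ as $\lambda\to\infty$

Take $a=f$ and fix $\delta\in(0,1/4)$. Let $E=\{|H|\le(1-2\delta)fv\}$. We claim that $\mathbb P(E)<\delta$ when $\lambda$ and then $n$ are sufficiently large. Suppose otherwise.

Put $j=\lfloor\delta fv\rfloor$. On $E$, let $B$ be a uniformly chosen $j$-element subset of $A$, and consider the pair $(H,B)$. The count in condition 1 has expectation on $E$ at most
$$Cf^2v\rho^2+O_\lambda(n)=O(fv\Lambda^{-3}).$$
By Lemma 9, the sum in condition 2 has expectation on $E$ at most
$$Cf^2vT+O_\lambda(n)=O(fv\Lambda^{1/2}).$$
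By Markov's inequality, with probability at least $\delta/2$ the event $E$ occurs and $(H,B)$ is regular.

On $E$ we also have
$$\binom{|A|}j\binom{|H|+j}j^{-1}\ge\Big(\frac{|A|}{|H|+j}\Big)^j\ge\Big(\frac{1-f}{(1-\delta)f}\Big)^j.$$
Sum (3) over all $\xi_{\mathbf k}$ with $|\mathbf k|\le2fv$. Using (10) and Lemmas 7 and 10, we get
$$e^{o(fv)}\ge\mathbb E\Big[\mathbf 1_E\binom{|A|}jw(B)\,\Psi(H,B)\Big]\ge\frac\delta2\,e^{-o(fv)}(1-\delta)^{-j}\ge e^{(\delta^2-o(1))fv}.$$
This contradiction proves the claim.

Hence $\mathbb E|H|\ge(1-\delta)(1-2\delta)fv$. Since $\delta$ is arbitrary, Lemma 3 and (9) give $1-\zeta_c\sim f$.

### 6.5. The upper bound on $\zeta_c$ as $\lambda\to0$

By (4) and Lemma 7, there is $f_1=(1+o(1))f$ such that $\mathbb P(A=S)\le e^{o(fv)}f_1^{|S|}$ for all $S\subseteq V$. Let $\mathbb Q$ be the law under which the sites of $V$ belong to $A$ independently with probability $f_1/(1+f_1)$. Then
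$$\mathbb P(A\in\cdot\,)\le e^{(1+o(1))fv}\,\mathbb Q(A\in\cdot\,).\tag{14}$$
Chernoff's bound gives $\mathbb Q(|A|>3fv)\le3^{-3fv}e^{2f_1v}$. Since $3\log3>3$, it follows that $\mathbb P(|A|>3fv)\le e^{-cfv}$. This already gives $\zeta_c\le3f$. We now reduce the constant to $1$.

**Step 1: applying the basic inequality.** Take $M=\log\log(1/\lambda)$ and $a=Mf$, so that $av\Lambda^{-1/20}=o(fv)$. Let $D\subseteq V$ be an independent Bernoulli set of density $a$, and put $S=D\setminus A$.

Fix an independent family of jump stacks. For each $B\subseteq A$, use these stacks to release walkers from $A\setminus B$, with $S$ as the set to be filled. Call $B$ *safe* if no walker visits it. Let $S_B$ be the part of $S$ left unfilled.

Apply (3) to the multiset consisting of $V\setminus D$ and $\xi_{\mathbf k}$, keeping only the term $B=A\cap D$. Release first the walkers outside $A\cup D$. They fill their own sites, which leaves $S$ to be filled. Next release those from $A\setminus B$, and finally those of $\xi_{\mathbf k}$.

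Given $A$, the set $A\cap D$ is independent of $S$, and it equals a given $B\subseteq A$ with probability at least $a^{|B|}(1-a)^{|A|}$. Summing over $\mathbf k$ and using (10), we obtain
$$e^{o(fv)}\ge\mathbb E\Big[\mathbf 1\{|S|\le2av\}\,(1-a)^{|A|}\sum_{B\text{ safe}}a^{|B|}\,w(B)\,\Psi(S_B,B)\Big].\tag{15}$$

**Step 2: producing safe sets.** Fix $\delta\in(0,1/4)$. Colour each point of $A$ blue with probability $\delta$ and red otherwise, independently. Release walkers from the red points. Whenever a blue point is visited for the first time, add a walker from it to the queue. By [DF], the set $B^*$ of blue points that are never visited is safe.

Let $N$ be the number of blue points visited, and put $\epsilon=(\log M)^{-1/2}$. Carry out the same construction under $\mathbb Q$. The types of the sites (red, blue, in $S$, or none of these) are then i.i.d. Reveal the red sites, and reveal the type of each other site when it is first visited.

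Each revealed site that is blue or in $S$ is blue with conditional probability at most $\delta f_1/a\le1/M$. If $|A|\le3fv$, at most $6fv$ such sites are revealed, because each revealed site of $S$ absorbs a walker. Therefore
$$\mathbb Q(|A|\le3fv,\ N>\epsilon fv)\le2^{6fv}M^{-\epsilon fv}\le e^{-2fv}.$$
By (14), this event has probability $o(1)$ under $\mathbb P$ as well.

It follows that, with $\mathbb P$-probability $1-o(1)$,
$$|A|\le3fv,\qquad N\le\epsilon fv,\qquad\big||B^*|-\delta|A|\big|\le2\epsilon fv,\qquad|S|+|A|\le(a+4f)v,\tag{16}$$
and $(S,A)$ is regular. The last two bounds in (16) use Chebyshev's inequality. Regularity follows from Markov's inequality: given $A$ with $|A|\le3fv$, the quantities in conditions 1 and 2 have expectations $O(av\Lambda^{-3})$ and $O(av\Lambda^{1/2})$.

**Step 3: conclusion.** Suppose that $\mathbb P(|A|\ge e^{2\delta}fv)\ge\delta$. Let $\mathcal G$ be the event that $|A|\ge e^{2\delta}fv$, that (16) holds, and that $(S,A)$ is regular. Then $\mathbb P(\mathcal G)\ge\delta/2$.

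Condition on $A$, $S$ and the jump stacks. For any $B\subseteq A$, the conditional probability of $\mathcal G\cap\{B^*=B\}$ is at most
$$e^{o(fv)}\,\delta^{|B|}(1-\delta)^{|A|-|B|}.$$
Indeed, the blue set must consist of $B$ and at most $\epsilon fv$ further points of $A$, and there are $e^{o(fv)}$ choices for those points.

Write $k=|A|$ and $j=|B^*|$. Combining this bound with (15) and Lemmas 7 and 10 gives
$$e^{o(fv)}\ge\mathbb E\bigg[\mathbf 1_{\mathcal G}\;\delta^{-j}(1-\delta)^{-(k-j)}\Big(\frac af\Big)^j\binom{\lfloor(a+4f)v\rfloor}j^{-1}\bigg].$$
On $\mathcal G$ we have $j=\delta k+o(fv)$ and $e^{2\delta}fv\le k\le3fv$. Since $\binom mj\le(em/j)^j$ and $f=o(a)$, the integrand on $\mathcal G$ is at least
$$e^{-o(fv)}\Big(\frac j{e\delta fv}\Big)^je^{\delta(k-j)}\ge\exp\big(\delta k(2\delta-1)+\delta(1-\delta)k-o(fv)\big)\ge e^{(\delta^2-o(1))fv}.$$
This is a contradiction.

Thus $\mathbb P(|A|\ge e^{2\delta}fv)<\delta$ for small $\lambda$ and large $n$. Together with $\mathbb P(|A|>3fv)\le e^{-cfv}$, Lemma 3 gives $\zeta_c\le(e^{2\delta}+3\delta)f$. Since $\delta$ is arbitrary, (9) yields $\zeta_c\sim f$. This completes the proof of Theorem 2. ∎
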